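# The least length at which joint Laver diamonds fail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habič separated joint Laver diamonds by length in models with too few normal measures to support the longer sequences. We obtain separations while keeping the maximal number of measures. For a θ-supercompact κ, the least failing length can be any regular cardinal in $(\theta,2^\kappa]$, or any singular cardinal of cofinality below κ in that interval, with $2^\kappa$ prescribed. From one measurable cardinal we also construct a model in which κ carries $2^{2^\kappa}$ normal measures but no Laver function. This answers a question of Habič.

## 1. Introduction

Throughout, $\kappa\le\theta=\theta^{<\kappa}$. A *θ-embedding* is an elementary $j:V\to M$ with critical point κ, $j(\kappa)>\theta$ and ${}^\theta M\subseteq M$. The case $\theta=\kappa$ corresponds to measurability.

A sequence $\langle \ell_\alpha:\alpha<\gamma\rangle$ of functions $\kappa\to V_\kappa$ is *θ-joint* if, for every sequence $\langle a_\alpha:\alpha<\gamma\rangle$ of targets in $H_{\theta^+}$, some θ-embedding satisfies $j(\ell_\alpha)(\kappa)=a_\alpha$ for all α. By factoring, $j$ may be taken to be the ultrapower by a normal fine measure on $P_\kappa\theta$.

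Write $J_\theta(\gamma)$ if such a sequence exists. Thus $J_\theta(1)$ says that there is a Laver function. Write $J_\theta({<}\lambda)$ if there is a single sequence of length λ all of whose proper initial segments are θ-joint.

### Previous results

Habič [H1, H2] showed that $J_\theta(1)$ implies $J_\theta(\min(\theta,2^\kappa))$ and that $J_\theta((2^\kappa)^+)$ fails. His separation theorems, the best known to me, are the following.

* Suppose $\lambda\in(\theta,2^\kappa]$ is regular and $J_\theta({<}\lambda)$ holds. Then one can force $J_\theta({<}\lambda)+\neg J_\theta(\lambda)$. The forcing collapses $2^{2^\theta}$ to λ, so $\lambda=2^\kappa$ in the extension.
* A failure below $2^\kappa$ is consistent in the case $\theta=\kappa$, $\lambda=\kappa^+$, $2^\kappa=\kappa^{++}$. The proof uses the Friedman–Magidor forcing [FM] over an extender model, a method unavailable for $\theta>\kappa$.

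In all these models $J_\theta(\lambda)$ fails because there are fewer than $2^\lambda$ measures. Habič asked whether this is the only obstruction [H1, §1.2]:

> If κ carries at least $2^\lambda$ normal measures, where $\lambda\ge\kappa$, must $J_\kappa(\lambda)$ hold? In particular, do $2^\kappa$ normal measures yield a Laver function?

He obtained positive results in extender models. He also proved that κ many normal measures suffice for one function to guess any given κ many targets. The work in [ACH, FM, Ka, AKP] controls the number of normal measures, but to my knowledge does not settle this question.

### New results

**Theorem A.** Let $W$ satisfy GCH at and above κ, and let μ be a cardinal with $\operatorname{cf}\mu>\theta$. Suppose κ is θ-supercompact in $V=W[g]$, where $g$ is $\mathrm{Add}(\kappa,\mu)$-generic. Let $\lambda\in(\theta,\mu]$ be a cardinal which is either

* regular, or
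* singular of cofinality $\tau<\kappa$, where $2^{<\tau}=\tau$.

Then $V$ has a cofinality-preserving forcing extension in which:

1. $2^\kappa=2^\theta=\mu$ and $2^\mu=\mu^+$.
2. $P_\kappa\theta$ carries $2^{2^\theta}$ normal fine measures.
3. $J_\theta({<}\lambda)$ holds.
4. $J_\theta(\lambda)$ fails. Indeed, for any subsets $X_\alpha$ $(\alpha<\lambda)$ of κ there is $A\subseteq\lambda$ such that no κ-complete ultrafilter $U$ on κ satisfies $A=\{\alpha:X_\alpha\in U\}$.

The hypothesis can be arranged for all such θ, μ, λ from GCH and a supercompact κ. Use Laver's preparation [La], started above τ in the singular case. For $\theta=\kappa$ and $\mu=\kappa^+$ a measurable cardinal suffices, by the Cohen iteration used in [H1, H2]. If $\mu<\theta^{+\kappa}$, every cardinal in $(\theta,\mu]$ is thus a possible least failing length.

The remaining value, 1, needs a different construction.

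**Theorem B.** Let $V=L[U]$, where $U$ is a normal measure on κ, and let ρ be a cardinal with $\operatorname{cf}\rho>\kappa^+$. There is a forcing extension, preserving all cardinals $\ge\kappa$, in which:

1. $2^\kappa=\kappa^+$, and κ carries $\rho=2^{2^\kappa}$ normal measures.
2. For every $\ell:\kappa\to V_\kappa$, the set
$$\{j_{U'}(\ell)(\kappa):U'\text{ is a normal measure on }\kappa\}\cap H_{\kappa^+}$$
has size at most κ.

In particular, κ has no Laver function.

The large cardinal hypothesis of Theorem B is optimal. So is the bound κ, by Habič's result quoted above.

I do not settle singular lengths of cofinality at least κ, or whether $J_\theta(1)$ can fail for a θ-supercompact κ when $\theta>\kappa$.

## 2. Preliminaries

We use the following standard facts.

**(F1)** (Lévy–Solovay.) After forcing with a poset in $V_\kappa$, every θ-embedding lifts to a θ-embedding, and every normal fine measure on $P_\kappa\theta$ generates one.

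**(F2)** (Easton.) If δ is regular, $P$ is δ-cc and $Q$ is ${<}\delta$-closed, then $Q$ adds no ${<}\delta$-sequences of ordinals over the extension by $P$.

**(F3)** (Hamkins [Ha, Lemma 13].) Let $S$ be an atomless poset of size at most δ, and let $\dot Q$ be forced to be ${\le}\delta$-closed, possibly trivial. Suppose $A\subseteq V$ lies in the extension by $S*\dot Q$, and $A\cap a\in V$ for every $a\in V$ of size at most δ in $V$. Then $A\in V$.

**(F4)** In an extension with no new θ-sequences of ordinals, normal fine measures on $P_\kappa\theta$ remain such. They also give the same values $j(\ell)(\kappa)$ for $\ell:\kappa\to V_\kappa$, since there are no new functions $P_\kappa\theta\to V_\kappa$.

We present $\mathrm{Add}(\kappa,\mu)$ as the poset $C$ of partial functions $\mu\times\kappa\to V_\kappa$ of size less than κ. The first lemma uses Woodin's method of altering a generic (see [Cu]). It needs no GCH assumption.

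**Lemma 1.** If $g$ is $C$-generic over $W$ and κ is θ-supercompact in $V=W[g]$, then the functions $\ell_\alpha=g(\alpha,\cdot)$, for $\alpha<\mu$, form a θ-joint sequence in $V$.

*Proof.* Let $j:V\to M$ be the ultrapower by a normal fine measure on $P_\kappa\theta$. Write $M=N[j(g)]$, where $j\restriction W:W\to N$. Since $j(C)$ is ${<}j(\kappa)$-closed in $N$, the model $N$ is closed under θ-sequences from $M$, and hence from $V$. In particular $H_{\theta^+}^V\subseteq V^N_{j(\kappa)}$.

Given targets $a_\alpha$, let $g'$ agree with $j(g)$ except that
$$g'(j(\alpha),\kappa)=a_\alpha\qquad(\alpha<\mu).$$
We show that $g'$ is $N$-generic.

Let $A\in N$ be a maximal antichain of $j(C)$. By the chain condition, the set $Z\subseteq j(\mu)$ of columns mentioned in $A$ has size at most $j(\kappa)$ in $N$. So $Z$ is represented by a function $F:P_\kappa\theta\to[\mu]^{\le\kappa}$. The set $Y=\bigcup\operatorname{ran}F$ has size at most θ, and $j(\alpha)\in Z$ implies $\alpha\in Y$.

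Let π be the automorphism of $j(C)$ which, for each $\alpha\in Y$, exchanges the values $j(g)(j(\alpha),\kappa)$ and $a_\alpha$ at the position $(j(\alpha),\kappa)$. By closure, $\pi\in N$. Thus $\pi(j(g))$ is $N$-generic. It agrees with $g'$ on all columns in $Z$, so $g'$ extends a member of $A$. This proves genericity.

For a condition $p\subseteq g$, the domain of $j(p)$ lies in $j(\mu)\times\kappa$, so $j(p)\subseteq g'$. Hence $j\restriction W$ lifts in $V$ to $j':V\to N[g']$. The target model contains all θ-sequences of ordinals, so $j'$ is a θ-embedding. Finally, $j'(\ell_\alpha)(\kappa)=g'(j(\alpha),\kappa)=a_\alpha$. ∎

**Lemma 2** (Habič). Let $\langle\ell_\alpha\rangle$ be θ-joint and let $c$ be generic for $S\in V_\kappa$. Let $\ell^c_\alpha(\xi)$ be the interpretation of $\ell_\alpha(\xi)$ by $c$ if it is an $S$-name, and $\emptyset$ otherwise. Then $\langle\ell^c_\alpha\rangle$ is θ-joint in $V[c]$.

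*Proof.* From a name for a sequence of targets, obtain in $V$ a sequence of names $\dot a_\alpha\in H_{\theta^+}$ for its terms. Choose $j$ with $j(\ell_\alpha)(\kappa)=\dot a_\alpha$ for all α, and lift it by (F1). ∎

**Lemma 3.** Let $c$ be generic for $S\in V_\kappa$, and let $V^*\supseteq V[c]$ have the same subsets of κ as $V[c]$. Let $U\in V^*$ be a κ-complete ultrafilter on κ, and put $U_0=U\cap V$. Then $U_0$ generates $U$, and $U_0\cap a\in V$ for every $a\in V$ of size less than κ.

*Proof.* A set $X=\dot X^c\subseteq\kappa$ is the union of the fewer than κ ground-model sets $\{\xi:s\Vdash\xi\in\dot X\}$, for $s$ in the generic filter. If $X\in U$, one of these sets lies in $U$.

For the second claim we may assume $a\subseteq P(\kappa)$. By κ-completeness, some ξ belongs to every member of $a\cap U$ and to no member of $a\setminus U$. Then $U_0\cap a=\{X\in a:\xi\in X\}\in V$. ∎

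## 3. Proof of Theorem A

The second assertion of (4) implies the first. Given a θ-joint sequence, take $X_\alpha=\{\xi:\ell_\alpha(\xi)=1\}$, guess the characteristic function of $A$ by some $j$, and let $U=\{X:\kappa\in j(X)\}$.

We prove (3) and (4) in each case, and then (1) and (2) together. The use of a small forcing to prevent new measures comes from [HS] and from Cummings's argument in [ACH].

### 3.1. Regular λ

Let $c$ be a Cohen real over $V$, and put
$$Q=\mathrm{Add}(\lambda,\lambda^+)^{W[c]}.$$
Computing $Q$ in $W[c]$ is what avoids collapsing $2^\kappa$ to λ. Let $H=\langle h_\zeta:\zeta<\lambda^+\rangle$ be $Q$-generic over $V[c]=W[c][g]$, and let $V^*=V[c][H]$.

In $W[c]$, the poset $C$ is $\kappa^+$-cc, while $Q$ is ${<}\lambda$-closed and $\lambda^+$-Knaster. Therefore, over $V[c]$, the poset $Q$ is $\lambda^+$-cc and, by (F2), adds no ${<}\lambda$-sequences of ordinals. So cofinalities are preserved.

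Every countable sequence of ordinals in $V[c]$ has a countable name in $V$, and this name belongs to $W$. Hence $Q$ is still countably closed in $V[c]$. Thus (F3) applies to $V\subseteq V^*$ with $\delta=\omega$.

*Proof of (3).* Lemmas 1 and 2 give a θ-joint sequence of length λ in $V[c]$. In $V^*$, a sequence of $\gamma<\lambda$ targets is coded by a subset of $\gamma\times\theta$, so it lies in $V[c]$. It is guessed there, and by (F4) the same measure works in $V^*$.

*Proof of (4).* Let $\vec X=\langle X_\alpha:\alpha<\lambda\rangle\in V^*$. By the chain condition, $\vec X\in V[c][H\restriction\zeta]$ for some $\zeta<\lambda^+$.

Let $U\in V^*$ be a κ-complete ultrafilter on κ. Lemma 3 and (F3) give $U\cap V\in V$, and therefore $U\in V[c]$. Consequently
$$\{\alpha:X_\alpha\in U\}\in V[c][H\restriction\zeta].$$
The set $A=h_\zeta$ is not in that model, so it is as required.

### 3.2. Singular λ

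Here the small generic selects which factors of a product are kept.

In $W$, choose increasing regular cardinals $\langle\nu_i:i<\tau\rangle$ cofinal in λ, with $\nu_0>\theta^+$. Form in $W$ the full-support product
$$R=\prod_{i<\tau}\mathrm{Add}(\nu_i,\lambda^{++}).$$
Let $H=\langle h_{i,\zeta}:i<\tau,\ \zeta<\lambda^{++}\rangle$ be $R$-generic over $V$, where $h_{i,\zeta}\subseteq\nu_i$. For $x\subseteq\tau$, let $H_x$ be the part of $H$ with $i\in x$.

Let $c\subseteq\tau$ be generic over $V[H]$ for $S=\mathrm{Add}(\tau,1)$, a poset of size τ. Define
$$V^*=V[c,H_c]\subseteq V[H][c].$$
As an intermediate model of ZFC, $V^*$ is a forcing extension of $V$.

Let $\delta\ge\kappa$ be regular, and let $x\subseteq\tau$ lie in $W$. Work in $W$. The product of $C$ with the factors indexed by $\{i\in x:\nu_i\le\delta\}$ is $\delta^+$-cc by the Δ-system lemma, since its conditions have size less than δ and $\delta^{<\delta}=\delta$. The product of the other factors indexed by $x$ is ${\le}\delta$-closed. By (F2), applied to nice $S$-names, we obtain:

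$(*)$ Every δ-sequence of ordinals in $V[H_x][c]$ belongs to $V[H_{\{i\in x:\nu_i\le\delta\}}][c]$.

The same factorizations, together with ${<}\kappa$-closure, show as usual that $C\times R$ preserves cofinalities. So does $S$. Hence $V^*$ has the same cofinalities as $V$.

Taking $\delta=\lambda^+$ shows that the whole forcing is $\lambda^{++}$-cc. Taking $\delta=\theta^+$ shows that all θ-sequences of ordinals in $V[H]$ lie in $V$, and all those in $V[H][c]$ lie in $V[c]$.

*Proof of (3).* For $m<\tau$ we have $c\cap m\in W$. Put
$$V^m=V[H_{c\cap m}]=W[H_{c\cap m}][g].$$
By (F4), κ is θ-supercompact in $V^m$. Apply Lemma 1 over $W[H_{c\cap m}]$, and then Lemma 2. The sequence $\langle\ell^c_\alpha:\alpha<\lambda\rangle$, which does not depend on $m$, is θ-joint in $V^m[c]$.

Moreover,
$$V^m[c]\subseteq V^*\subseteq V[H_{(c\cap m)\cup[m,\tau)}][c].$$
Given $\gamma<\lambda$, choose a regular δ and $m<\tau$ with $\gamma,\theta\le\delta<\nu_m$. By $(*)$, every γ-sequence of targets in $V^*$ lies in $V^m[c]$. It is guessed there, and hence in $V^*$ by (F4).

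*Proof of (4).* Using a bijection in $W$, index the given sequence $\vec X$ by $\{(i,\xi):i<\tau,\ \xi<\nu_i\}$. By the chain condition there is $\zeta<\lambda^{++}$ with $\vec X\in V[c,H^\zeta]$, where $H^\zeta=\langle h_{i,\eta}:i<\tau,\ \eta<\zeta\rangle$. Let
$$A=\{(i,\xi):i\in c,\ \xi\in h_{i,\zeta}\}\in V^*.$$
Suppose a κ-complete ultrafilter $U\in V^*$ satisfies $A=\{(i,\xi):X_{i,\xi}\in U\}$. Put $U_0=U\cap V$.

If $a\in V[H]$ has size at most τ, then $a\cap P(\kappa)^V\in V$, so $U_0\cap a\in V$ by Lemma 3. Applying (F3) to $S$ over $V[H]$ gives $U_0\in V[H]$.

Some initial segment $c\restriction m$ of the generic therefore forces, over $V[H]$, that
$$\check U_0\in V[\dot c,H_{\dot c}].$$
Choose $i\in c\setminus m$. The set $c'=c\setminus\{i\}$ is also generic over $V[H]$ and has the same initial segment. It follows that
$$U_0\in V[c',H_{c'}]\subseteq V[c,H_{\tau\setminus\{i\}}].$$

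Since $U_0$ generates $U$, the set $A$ can be computed from $U_0$ and $\vec X$. Thus
$$h_{i,\zeta}\in V[c,H^\zeta,H_{\tau\setminus\{i\}}].$$
But by the product lemma, $h_{i,\zeta}$ is generic over this model for the atomless poset $\mathrm{Add}(\nu_i,1)^W$. This is a contradiction.

### 3.3. Cardinal arithmetic and the number of measures

In $W$ we have $\mu^\theta=\mu$. So $2^\kappa=2^\theta=\mu$ in $V$ and in $V[c]$, and hence in $V^*$.

In both cases $V^*$ is contained in an extension of $W$ by a $\mu^+$-cc poset of size at most $\mu^+$. In the singular case this uses $\lambda<\mu$, which follows from $\operatorname{cf}\mu>\theta$. Counting nice names gives $2^\mu=\mu^+$.

By Lemma 1, $V$ has $\mu^+$ normal fine measures on $P_\kappa\theta$, because different target sequences need different measures. By (F1) and (F4), they generate distinct normal fine measures in $V^*$. This completes the proof of Theorem A. ∎

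## 4. A Suslin tree in the ultrapower

To prove Theorem B we make the normal measures correspond to the branches of a $\kappa^+$-Kurepa tree, in such a way that membership of any given set in a measure is decided at some level of the tree. This section constructs the tree.

For inaccessible α, call a downward closed tree $T\subseteq{}^{<\alpha^+}\alpha$ of height $\alpha^+$ *α-good* if:

* its levels and its antichains have size at most α;
* every node has extensions on all higher levels;
* the union of a chain of fewer than α nodes is a node.

Every dense open subset of such a tree contains a whole level, because a maximal antichain inside it has bounded height.

In this section $V=L[U]$ and $j:V\to M$ is the ultrapower by $U$. Recall that GCH holds and that $H_{\kappa^+}^M=H_{\kappa^+}$. Fix in $M$ a bijective enumeration $\langle x_\xi:\xi<\kappa^+\rangle$ of $H_{\kappa^+}$, and put $F_\delta=\{x_\xi:\xi<\delta\}$.

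The next lemma says that $M$ contains a true diamond sequence. Locally definable diamonds are used in the same way in [FM].

**Lemma 4.** There is $\langle A_\delta:\delta<\kappa^+\rangle\in M$ such that, for every $A\subseteq H_{\kappa^+}$ in $V$, the set $\{\delta:\operatorname{cf}\delta=\kappa,\ A\cap F_\delta=A_\delta\}$ is stationary in $V$.

*Proof.* Present $L[U]$ as a Mitchell–Steel model $L[E]$. By coherence, $E\restriction\kappa^+\in M$. For $\kappa<\delta<\kappa^+$, let $\mathcal A_\delta$ consist of the subsets of δ in the first level of $L[E]$ containing a surjection $\kappa\to\delta$. Then $|\mathcal A_\delta|\le\kappa$, and the sequence of these families is in $M$.

We use the following consequence of condensation [St, Theorem 5.1]. If $\mathcal N$ is a level of $L[E]$ and $\pi:\mathcal H\to\mathcal N$ is fully elementary with critical point $\delta=\rho_\omega(\mathcal H)$, then either $\mathcal H$ is a level of $L[E]$ or δ indexes an extender on $E$.

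Given $A\subseteq\kappa^+$, choose a level $\mathcal N$ containing $A$ and $\kappa^+$ with $\rho_\omega(\mathcal N)=\kappa^+$. For club many δ, collapsing the hull of $\delta\cup\{A\}$ gives such a π, with $\pi(\delta)=\kappa^+$ and $\pi(A\cap\delta)=A$.

The largest cardinal of $J^E_\delta$ is κ. An extender indexed at δ would therefore have critical point below κ and be total. This is impossible, since κ is the only measurable cardinal. So $\mathcal H$ is a level in which δ is a cardinal, and $A\cap\delta\in\mathcal A_\delta$.

Transporting along the enumeration, we get an array $\langle B^i_\delta:i<\kappa,\ \delta<\kappa^+\rangle\in M$ such that every $B\subseteq H_{\kappa^+}$ satisfies $B\cap F_\delta\in\{B^i_\delta:i<\kappa\}$ for club many δ.

We finish with Kunen's standard argument. Put $A^i_\delta=\{x:(i,x)\in B^i_\delta\}$. For each $i$, the sequence $\langle A^i_\delta:\delta<\kappa^+\rangle$ is in $M$. Suppose each of these sequences fails the conclusion, as witnessed by a set $A^i$ and a club. Let $B=\{(i,x):x\in A^i\}$. Choose δ of cofinality κ in all the clubs, with $\kappa\subseteq F_\delta\prec H_{\kappa^+}$ and $B\cap F_\delta=B^i_\delta$ for some $i$. Then $A^i\cap F_\delta=A^i_\delta$, a contradiction. ∎

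For a tree $T$ and a set $X$ of ordinals, let $K_X(T)$ consist of the functions $f$ whose domain is a nonempty subset of $X$ of size at most κ and whose range lies in a single level of $T$. That level is the *height* of $f$. Put $f'\le f$ if $\operatorname{dom}f\subseteq\operatorname{dom}f'$ and $f(\xi)\subseteq f'(\xi)$ for all $\xi\in\operatorname{dom}f$. This is Stewart's Kurepa-tree forcing with the tree fixed in advance.

**Lemma 5.** There is $T\in M$ which is κ-good in $V$, and hence in $M$, such that for every $\rho\ge\kappa^+$ the poset $K_\rho(T)$ is ${\le}\kappa$-distributive and $\kappa^{++}$-cc in $V$, and adds ρ distinct cofinal branches to $T$.

*Proof.* We construct $T$ in $M$, adding one clause to Jensen's construction of a Suslin tree.

Begin with the empty sequence. At successor levels take all extensions $t^\frown\langle\xi\rangle$, for $\xi<\kappa$. At limit levels of cofinality less than κ, take the unions of all cofinal branches. There are at most $\kappa^{<\kappa}=\kappa$ of these.

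Suppose $\operatorname{cf}\delta=\kappa$. By the closure already arranged, every node of $T\restriction\delta$ lies on a cofinal branch. Choose one such branch for each node, and put its union into $T_\delta$, subject to the following two clauses.

* If $A_\delta$ is a maximal antichain of $T\restriction\delta$, choose each branch to meet $A_\delta$.
* Otherwise, suppose there is a descending sequence $\langle f_i:i<\kappa\rangle$ in $K_\delta(T\restriction\delta)$, with heights cofinal in δ, such that $(i,f_i)\in A_\delta$ for every $i$. Choose one. Add also to $T_\delta$ the nodes $\bigcup_i f_i(\xi)$, for $\xi\in\bigcup_i\operatorname{dom}f_i$.

The existence of the sequence in the second clause is absolute between $M$ and $V$, since $H_{\kappa^+}\subseteq M$. All levels have size at most κ, and the extension and closure requirements hold by construction.

*Antichains.* Let $A\in V$ be a maximal antichain. Lemma 4 gives δ of cofinality κ such that $A_\delta=A\cap(T\restriction\delta)$ is maximal in $T\restriction\delta$. Every node of $T_\delta$ extends a member of $A_\delta$. So $A=A_\delta$ and $|A|\le\kappa$.

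*Distributivity.* Coordinatewise unions show that $K_X(T)$ is ${<}\kappa$-closed. First let $X=\kappa^+$. Fix a condition $f$ and dense open sets $D_i$ for $i<\kappa$. Put
$$A=\{(i,f'):f'\le f,\ f'\in D_i\}.$$
By Lemma 4, choose δ of cofinality κ such that
$$A_\delta=A\cap F_\delta,\qquad F_\delta\prec(H_{\kappa^+},\in,T,A,f),\qquad F_\delta\cap\kappa^+=\delta,\qquad {}^{<\kappa}F_\delta\subseteq F_\delta.$$
This is possible because the last three requirements hold at all points of cofinality κ in some club.

By elementarity and closure, we can choose a descending sequence of conditions $f_i\in D_i\cap F_\delta$ below $f$, with heights cofinal in δ. The members of $A_\delta$ are not nodes, so the second clause applied at δ. The coordinatewise union of the sequence chosen there is a condition below $f$ lying in every $D_i$.

For general ρ, use $(\kappa^+)^\kappa=\kappa^+$ to find $Y\subseteq\rho$ of size $\kappa^+$, containing $\operatorname{dom}f$, such that each $D_i\cap K_Y(T)$ is dense in $K_Y(T)$. Then apply the case just proved to $K_Y(T)\cong K_{\kappa^+}(T)$.

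*Chain condition and branches.* By GCH and the Δ-system lemma, among any $\kappa^{++}$ conditions there are two of the same height that agree on their common domain. Their union is a condition. By density, each $\xi<\rho$ yields a cofinal branch, and these branches are distinct because $T$ splits. ∎

## 5. From branches to normal measures

In this section the ground model $V$ need not be $L[U]$. Assume the following.

* $2^\kappa=\kappa^+$, and $U$ is a normal measure on κ with ultrapower $j:V\to M$.
* $I\in U$ is a set of inaccessible cardinals, and $T^\alpha$ is an α-good tree for each $\alpha\in I$.

Let $T=[\alpha\mapsto T^\alpha]_U$. This tree is κ-good in $M$, but it may have cofinal branches in $V$.

Let $P$ be the nonstationary-support product of the trees $T^\alpha$. A condition is a function $p$ with $\operatorname{dom}p\subseteq I$ and $p(\alpha)\in T^\alpha$, such that $\operatorname{dom}p\cap\eta$ is nonstationary in η for every inaccessible $\eta\le\kappa$. Conditions are strengthened by enlarging the domain and extending the values. The poset $P$ has size $\kappa^+$ and is computed correctly in $M$.

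For $\alpha<\kappa$, factor $P=P_{\le\alpha}\times P_{>\alpha}$. If η is the least inaccessible above α, then $|P_{\le\alpha}|<\eta$ and $P_{>\alpha}$ is ${<}\eta$-closed.

Friedman and Magidor [FM] introduced nonstationary supports to control normal measures, and Kaplan [Ka] developed the product version. We need a relativized form of the fusion lemma [Ka, Lemma 1.3]. Fix a large regular χ.

**Lemma 6.** Let $N\preceq H_\chi$ contain $\langle T^\alpha:\alpha\in I\rangle$, with $\kappa+1\subseteq N$ and ${}^{<\kappa}N\subseteq N$. Let $p\in P\cap N$. Let $D_i\subseteq P$, for $i<\kappa$, be open sets such that $D_i\cap N$ is dense in $P\cap N$.

Then there are $q\le p$ and a continuous increasing sequence $\langle\alpha_i:i<\kappa\rangle$ in κ such that, for each $i$,
$$\{r\in P_{\le\alpha_i}:r\cup q_{>\alpha_i}\in D_i\}\ \text{ is dense in }P_{\le\alpha_i}.$$
In particular, every $D_i$ is dense below $q$.

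*Proof.* Note that $V_\kappa\subseteq N$. Fix $\alpha,i<\kappa$. Any $s\in P_{>\alpha}\cap N$ has an extension $s'\in P_{>\alpha}\cap N$ for which $\{r:r\cup s'\in D_i\}$ is dense in $P_{\le\alpha}$. To find it, run through all $r\in P_{\le\alpha}$. At each step extend the union of $r$ with the current tail into $D_i\cap N$, and keep the new tail. At limits use the closure of $P_{>\alpha}$ and of $N$.

Now build descending conditions $p_i\in N$, starting from $p_0=p$, and choose clubs $C_i\subseteq\kappa$ disjoint from $\operatorname{dom}p_i$.

* If $i$ is zero or a successor, choose $\alpha_i\in\bigcap_{k\le i}C_k$ above all earlier $\alpha_k$.
* Given $p_i$ and $\alpha_i$, obtain $p_{i+1}$ by keeping $p_i\restriction(\alpha_i+1)$ and extending the tail as in the first paragraph, for $D_i$.
* If $i$ is a limit, put $\alpha_i=\sup_{k<i}\alpha_k$. This lies in every earlier $C_k$. Below $\alpha_i$, let $p_i$ be $\bigcup_{k<i}p_k\restriction(\alpha_k+1)$. Leave it undefined at $\alpha_i$. Above $\alpha_i$, take a lower bound in $N$ of the earlier tails.

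At a limit stage $p_i$ is a condition, because $\{\alpha_k:k<i\}$ is closed unbounded in $\alpha_i$ and misses its domain. For the same reason, $q=\bigcup_{i<\kappa}p_i\restriction(\alpha_i+1)$ is a condition. It extends every $p_i$, so the conclusion follows from openness. ∎

Let $G$ be $P$-generic over $V$. Apply Lemma 6 with $N=H_\chi$ to the sets of conditions deciding the values of a name for a function on κ. This shows that every κ-sequence of ordinals in $V[G]$ has its range covered by a ground-model set of size κ. It also shows that every subset of κ has a nice name of size at most κ. Thus $\kappa^+$ is preserved and $2^\kappa=\kappa^+$ in $V[G]$. Larger cardinals are preserved because $|P|=\kappa^+$.

**Lemma 7.** If $E\in M$ is dense open in $P\times T$, then there is $\delta<\kappa^+$ such that, for every $t\in T_\delta$, some $r\in G$ satisfies $(r,t)\in E$.

*Proof.* Work in $M$, and fix $p\in P$. Choose $N$ as in Lemma 6, of size κ, with $p,E,T\in N$. Let $\delta=N\cap\kappa^+$, so that $T\restriction\delta\subseteq N$. For $t\in T_\delta$, consider the open set $D_t=\{r:(r,t)\in E\}$.

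We claim that $D_t\cap N$ is dense in $P\cap N$. Let $p'\in P\cap N$. The set
$$\{s\in T:\exists r\le p'\ (r,s)\in E\}$$
is dense open in $T$ and belongs to $N$. By elementarity it contains a level below δ, and hence a predecessor $s\in N$ of $t$. A witness $r$ for $s$ can be found in $N$, and then $r\in D_t$.

Since $|T_\delta|\le\kappa$, Lemma 6 gives $q\le p$ below which every $D_t$ is dense. As $p$ was arbitrary, $G$ contains such a $q$ for some δ. ∎

For $p\in P$ we have $j(p)\restriction\kappa=p$ and $\kappa\notin\operatorname{dom}j(p)$. So for $t\in T$ we can form the condition
$$j(p)^t=j(p)\cup\{(\kappa,t)\}\in j(P).$$

**Lemma 8.** If $D\in M$ is dense open in $j(P)$, then there is $\delta<\kappa^+$ such that, for every $t\in T_\delta$, some $p\in G$ satisfies $j(p)^t\in D$.

*Proof.* Write $D=j(\langle D_i:i<\kappa\rangle)(\kappa)$, with every $D_i$ dense open. By density, some $q\in G$ satisfies the conclusion of Lemma 6 for these sets. By continuity, $j(\langle\alpha_i:i<\kappa\rangle)(\kappa)=\kappa$. Hence
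$$E=\{(r,t)\in P\times T:\ r\cup\{(\kappa,t)\}\cup j(q)_{>\kappa}\in D\}$$
is dense open and belongs to $M$.

Take δ from Lemma 7. Given $t\in T_\delta$, choose $r\in G$ with $(r,t)\in E$. Any $p\in G$ below both $r$ and $q$ works. ∎

Let $G^\alpha$ be the branch that $G$ adds to $T^\alpha$. For each $t\in T$, fix a function $\bar t\in\prod_{\alpha\in I}T^\alpha$ in $V$ representing it, and put
$$S_t=\{\alpha\in I:\bar t(\alpha)\in G^\alpha\}.$$

**Proposition 9.** In $V[G]$ there is a bijection $b\mapsto U_b$ from the cofinal branches of $T$ onto the normal measures on κ extending $U$. For every $X\subseteq\kappa$ there is $\delta<\kappa^+$ such that whether $X\in U_b$ depends only on the node of $b$ at level δ.

*Proof.* Let $b\in V[G]$ be a cofinal branch. The conditions $j(p)^t$, for $p\in G$ and $t\in b$, generate a filter $G_b\supseteq j[G]$. By Lemma 8 it is $M$-generic. So $j$ lifts in $V[G]$ to $j_b:V[G]\to M[G_b]$, and
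$$U_b=\{X\subseteq\kappa:\kappa\in j_b(X)\}$$
is a normal measure extending $U$. We have $S_t\in U_b$ if and only if $t\in b$. Thus $b\mapsto U_b$ is injective.

Next we prove:

$(**)$ For every $X\subseteq\kappa$ in $V[G]$ there is $\delta<\kappa^+$ such that, for each $t\in T_\delta$, there is $B\in U$ with $B\cap S_t$ either contained in $X$ or disjoint from $X$.

Let $\dot X$ name $X$. Apply Lemma 8 to the set of conditions deciding "$\kappa\in j(\dot X)$". Given $t\in T_\delta$, choose $p\in G$ such that $j(p)^t$ decides this statement, say positively. By Łoś's theorem,
$$B=\{\alpha\in I\setminus\operatorname{dom}p:\ p\cup\{(\alpha,\bar t(\alpha))\}\Vdash\alpha\in\dot X\}\in U.$$
For $\alpha\in B\cap S_t$ the displayed condition lies in $G$. Hence $B\cap S_t\subseteq X$. The negative case is symmetric. This proves $(**)$, and with it the second assertion of the proposition.

For surjectivity, let $U'\supseteq U$ be a normal measure in $V[G]$, and put $b=\{t:S_t\in U'\}$. If $t$ and $t'$ are incomparable, then $S_t\cap S_{t'}$ is disjoint from a set in $U$. So $b$ is a chain.

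Fix $\delta<\kappa^+$, and list $T_\delta$ as $\langle t_\xi:\xi<\kappa\rangle\in M$. This list is represented by $\alpha\mapsto\langle\bar t_\xi(\alpha):\xi<\alpha\rangle$. Therefore, for $U$-almost all α, the set $\{\bar t_\xi(\alpha):\xi<\alpha\}$ is a level of $T^\alpha$. Each such α lies in $S_{t_\xi}$ for some $\xi<\alpha$. By normality of $U'$, some $S_{t_\xi}$ belongs to $U'$.

Thus $b$ meets every level and is a cofinal branch. Both $U'$ and $U_b$ contain $U\cup\{S_t:t\in b\}$, so $(**)$ gives $U'=U_b$. ∎

### Proof of Theorem B

In $L[U]$, take $T$ from Lemma 5. By Łoś's theorem, $T=[\alpha\mapsto T^\alpha]_U$, where $T^\alpha$ is α-good for all α in some set $I\in U$ of inaccessibles.

Let $H$ be $K_\rho(T)$-generic. This forcing preserves cofinalities and adds no κ-sequences of ordinals. So in $L[U][H]$ we still have $2^\kappa=\kappa^+$, the measure $U$ is still normal, and the trees $T^\alpha$ are still α-good and still represent $T$.

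The tree $T$ now has at least ρ cofinal branches. The forcing has size ρ and is $\kappa^{++}$-cc, and $\rho^{\kappa^+}=\rho$ in $L[U]$. Hence $2^{\kappa^+}=\rho$ in $L[U][H]$.

Now force with $P$ over $L[U][H]$, and work in $L[U][H][G]$. Here $2^\kappa=\kappa^+$ and, since $|P|=\kappa^+$, still $2^{\kappa^+}=\rho$. By Proposition 9, κ is measurable and carries $\rho=2^{2^\kappa}$ normal measures. This proves (1).

By Kunen's uniqueness theorem [Ku], every normal measure $U'$ on κ satisfies $L[U']=L[U]$ and $U'\cap L[U]=U$. So every normal measure on κ is of the form $U_b$.

Let $\ell:\kappa\to V_\kappa$. For each infinite cardinal $\alpha<\kappa$ with $\ell(\alpha)\in H_{\alpha^+}$, choose a Mostowski code $d(\alpha)\subseteq\alpha$ for $\ell(\alpha)$. Put $d(\alpha)=\emptyset$ for all other α. For $\xi<\kappa$, let $X_\xi=\{\alpha:\xi\in d(\alpha)\}$.

If $j_{U_b}(\ell)(\kappa)\in H_{\kappa^+}$, then it is coded by
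$$j_{U_b}(d)(\kappa)=\{\xi<\kappa:X_\xi\in U_b\}.$$
Apply Proposition 9 to each $X_\xi$, and let $\delta<\kappa^+$ bound the resulting κ many levels. The displayed code then depends only on the node of $b$ in $T_\delta$. Since $|T_\delta|\le\kappa$, the function ℓ guesses at most κ elements of $H_{\kappa^+}$. This proves (2). ∎
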